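\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{\mathbb R}
\def\G{\mathbb G}
\def\F{\mathbb F}
\def\E{\mathbb E}
\def\UBB{\mathbb U}
\def\err{\mathrm{err}}
\def\tr{\mathrm{tr}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]

\title{The sharp approximation threshold\\ for the Gaveau--Brockett problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

{\bf Abstract.}
We determine how accurately the Carnot--Carath\'eodory distance of a step-two group can be computed from its structure constants. On a group with $q$ generators and corank $m$, the supremum of Li's reference function gives the squared distance up to a factor $6\min\{q/2,\sqrt m\}$. We prove that this is essentially the best that an efficient method can do: for every $\varepsilon>0$, approximating the squared distance within a factor $q^{1-\varepsilon}$ is NP-hard. It is also NP-hard to approximate the cut time of a geodesic within this factor, and to decide membership in the classical cut locus. The left-invariant Riemannian distance has the same threshold. The proof reduces 3-SAT to the search for approximately sparse solutions of real linear systems. The reduction is deterministic and does not use the PCP theorem.

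\medskip

{\bf Significance.}
The geodesics of a step-two group are trigonometric curves, yet the shortest ones have been identified only for special families of groups. Li and Zhang gave a hierarchy of minimax formulas that reaches the distance on every step-two group. Its first level is a concave maximization. We show that, unless $\mathrm P=\mathrm{NP}$, no formula that can be evaluated in polynomial time improves the worst-case accuracy of that first level by any power of the dimension.

\section*{Introduction}

The problem of Gaveau \cite{G77} and Brockett \cite{B82}, in the general form considered in \cite{LZ}, asks for the distance $d(g)$ from the identity $o$ to a point $g$ of a step-two group. It comes with the problem of finding the cut times and the cut locus. Answers are known for several families. These include the groups of corank at most two \cite{BBG}, the free group with three generators \cite{My,MM,Li}, and the GM-groups \cite{Li,LZ21}. On a GM-group, $d(g)^2$ is the supremum $\Phi_0(g)$ of an explicit concave function. For an arbitrary group, Li and Zhang \cite{LZ} define minimax quantities $\Phi_0\le\Phi_1\le\cdots$ that equal $d^2$ from some index on.

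This leaves open whether the general problem has an effective solution, exact or approximate. We settle the question for polynomial-time computation, with the group given as part of the input. The quantity $\Phi_0$ is always correct up to a factor $O(q)$, and achieving a factor $q^{1-\varepsilon}$ is NP-hard. The lower bound concerns the class of all step-two groups. It does not rule out explicit solutions for particular families.

Most of the work lies in Proposition \ref{main}, a statement about real linear systems. Its relation to earlier results, and the origin of the tools in its proof, are described in Section \ref{related}.

\section{Preliminaries}

We use the notation of \cite{LZ}. Linearly independent real skew-symmetric $q\times q$ matrices $\UBB=(U^{(1)},\dots,U^{(m)})$ define a step-two group $\G=\R^q\times\R^m$, with product
\[
(x,t)\cdot(x',t')=\big(x+x',\,t+t'+\tfrac12\langle\UBB x,x'\rangle\big).
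\]
The number $d(x,t)^2$ is the least energy $\int_0^1|\dot\gamma|^2$ of a path $\gamma$ from $0$ to $x$ in $\R^q$ with $\frac12\int_0^1\langle\UBB\gamma,\dot\gamma\rangle=t$. The cut time of a unit-speed geodesic from $o$ is the last time up to which it is shortest. The points reached at cut times form the classical cut locus $\mathrm{Cut}^{\mathrm{CL}}_o$.

Put $U(\tau)=i\sum_j\tau_jU^{(j)}$. The reference function and its supremum are
\[
\phi(g;\tau)=\langle U(\tau)\cot U(\tau)\,x,x\rangle+4\,t\cdot\tau,\qquad
\Phi_0(g)=\sup_{\|U(\tau)\|<\pi}\phi(g;\tau).
\]
Li \cite{Li} proved that $\Phi_0\le d^2$ on every step-two group.

Let $Y$ be skew-symmetric, with nonzero eigenvalues $\pm iy_k$, where $y_1\ge y_2\ge\dots>0$. We write $|Y|_*=\sum y_k$. This norm is dual to the operator norm under the pairing $\langle U,Y\rangle=\frac12\tr(U^TY)$. We call $Y$ a \emph{lift} of $t$ if $\langle U^{(j)},Y\rangle=t_j$ for all $j$. By duality,
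\begin{equation}\label{dual}
\|t\|_*:=\max_{\|U(\tau)\|\le1}t\cdot\tau=\min\{|Y|_*;\ Y\text{ is a lift of }t\}.
\end{equation}
The next formula is Brockett's \cite{B82}; see also \cite{RS}.

\begin{lem}\label{brockett}
We have $d(0,t)^2=4\pi\min\{\sum_kk\,y_k;\ Y\text{ is a lift of }t\}$.
\end{lem}

\begin{proof}
Write the velocity of a loop as $\sqrt2\sum_{k\ge1}(a_k\cos2\pi ks+b_k\sin2\pi ks)$. Its energy is $\sum E_k$, where $E_k=|a_k|^2+|b_k|^2$. It reaches $(0,t)$ exactly when $Y=\sum Y_k$ is a lift of $t$, where $Y_k=(b_ka_k^T-a_kb_k^T)/(2\pi k)$. Each $Y_k$ has rank at most two, and $|Y_k|_*\le E_k/(4\pi k)$. The Eckart--Young--Mirsky inequality gives $\sum_{k\ge l}y_k\le\sum_{k\ge l}E_k/(4\pi k)$. Summing over $l$ yields $4\pi\sum ky_k\le\sum E_k$. Equality holds for a loop that runs $k$ times around a circle in the $k$-th invariant plane of $Y$, for each $k$.
\end{proof}

In all computational statements, the matrices $U^{(j)}$ and the other data are rational and are written in binary. To \emph{approximate} a quantity $Q$ within a factor $F$ means to return a number $D$ with $D\le Q\le FD$.

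\section{Main results and their proofs}

\subsection{A guiding example and the general results}\label{example}

Consider a linear system $A\xi=c$ in $N$ real unknowns, with independent rows. Split $\R^{2N}$ into $N$ coordinate planes. Let $J=\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$, and let $J_i$ act as $J$ on the $i$-th plane and as $0$ on the others. Define a group $\G_A$ with $q=2N$ by the following matrices:
\begin{itemize}
\item $\sum_iA_{ji}J_i$, for each row $j$ of $A$;
\item $e_le_k^T-e_ke_l^T$, for all $k<l$ belonging to different planes.
\end{itemize}
The lifts of $t=(c,0)$ are the matrices $\sum\xi_iJ_i$ with $A\xi=c$. Let $\xi_1^*\ge\xi_2^*\ge\cdots$ be the numbers $|\xi_i|$ in decreasing order, and put $W(\xi)=\sum_kk\,\xi_k^*$. Lemma \ref{brockett} and \eqref{dual} give
\begin{equation}\label{GA}
d(0,t)^2=4\pi\min_{A\xi=c}W(\xi),\qquad \Phi_0(0,t)=4\pi\min_{A\xi=c}\sum_i|\xi_i|.
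\end{equation}
Thus $\Phi_0$ solves a linear program, whereas $d$ detects whether some solution is concentrated on few coordinates. For $A=I$ and $c=(1,\dots,1)$, the ratio $d^2/\Phi_0$ is $(N+1)/2$. Up to a constant, this is the worst case.

\begin{theo}\label{upper}
Let $\rho=\min\{q/2,\sqrt m\}$. On every step-two group,
\[
\Phi_0(g)\le d(g)^2\le6\rho\,\Phi_0(g),\qquad g\in\G.
\]
Moreover, $d(g)^2$ can be approximated within a factor $O(\rho)$ in polynomial time.
\end{theo}

Our main result is the matching lower bound.

\begin{theo}\label{hard}
For every $\varepsilon\in(0,1)$, it is NP-hard to approximate $d(g)^2$ within a factor $q^{1-\varepsilon}$. This holds even when $g=(0,t)$ and all entries of $\UBB$ and $t$ lie in $\{0,\pm1\}$.
\end{theo}

Since $m<q^2$, the exponent $1/2$ of the corank in Theorem \ref{upper} is optimal too. The hardness extends to the optimal synthesis.

\begin{theo}\label{cut}
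For every $\varepsilon\in(0,1)$, it is NP-hard to approximate the cut time of a given geodesic within a factor $q^{1-\varepsilon}$, even when the geodesic projects to a unit circle in a coordinate plane. It is also NP-hard to decide whether a given point belongs to $\mathrm{Cut}_o^{\mathrm{CL}}$.
\end{theo}

Both lower bounds come from the next proposition, which is proved in Sections \ref{views}--\ref{end}.

\begin{prop}\label{main}
Fix $\varepsilon\in(0,1)$. A deterministic polynomial-time algorithm transforms a 3-CNF formula into a system $A\xi=c$ in $N$ real unknowns and two positive integers $L,B$. The entries of $A$ and $c$ lie in $\{0,\pm1\}$, $c\ne0$, $B\ge8(2N+2)^{1-\varepsilon}L$, and:

\noindent{\rm(a)} if the formula is satisfiable, some solution has $W(\xi)\le L$;

\noindent{\rm(b)} otherwise, every solution has $W(\xi)>B$.
\end{prop}

\subsection{Proofs of the three theorems}\label{geom}

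\begin{proof}[Proof of Theorem \ref{upper}]
Put $\Psi(g)=|x|^2+4\pi\|t\|_*$. Taking $\tau=0$ shows $\Phi_0\ge|x|^2$. Taking $\|U(\tau)\|\le\pi/2$ shows $\Phi_0\ge2\pi\|t\|_*$. Hence $\Psi\le3\Phi_0$.

We now use the rank reduction of Barvinok \cite{Ba} and Pataki \cite{Pa}. Among the minimizers in \eqref{dual}, choose $Y$ of least rank $2k$. On its range, write $Y=IP$, where $I$ is an orthogonal complex structure and $P>0$ commutes with $I$. The symmetric operators $P'$ on this range that commute with $I$ form a space of dimension $k^2$. If $k^2>m$, there is such a $P'\neq0$ for which $IP'$ is a lift of $0$. As long as $P+\lambda P'\ge0$, we have $|I(P+\lambda P')|_*=\frac12\tr(P+\lambda P')$. Minimality forces $\tr P'=0$, so $P'$ has a negative eigenvalue. Increasing $\lambda$ then produces a minimizer of smaller rank, which is impossible. Therefore $k\le\rho$.

The $y_j$ decrease, so $\sum jy_j\le\frac{\rho+1}2|Y|_*$. Lemma \ref{brockett} and the Cauchy--Schwarz inequality give
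\[
d(g)^2\le\big(|x|+d(0,t)\big)^2\le\Big(1+\frac{\rho+1}2\Big)\Psi(g).
\]
As $\rho\ge1$, we have proved
\begin{equation}\label{sandwich}
\Psi/3\le\Phi_0\le d^2\le2\rho\,\Psi\le6\rho\,\Phi_0.
\end{equation}
Finally, $\|t\|_*$ is the maximum of a linear function on the convex body $\{\|U(\tau)\|\le1\}$. This body has a polynomial-time membership test, and inner and outer radii of polynomial bit length. The ellipsoid method \cite{GLS} approximates the maximum within a factor $2$ in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hard}]
Apply Proposition \ref{main}. If the system is inconsistent, the formula is unsatisfiable. Otherwise, delete the dependent equations and form $\G_A$ and $t=(c,0)$. By \eqref{GA}, the number $D=d(0,t)^2$ is at most $4\pi L$ in case (a), and exceeds $4\pi B$ in case (b). An approximation within $q^{1-\varepsilon}$ distinguishes the two cases.
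\end{proof}

\begin{proof}[Proof of Theorem \ref{cut}]
Keep $\G_A$, $t$ and $D$ as above. Add two generators, replacing $U^{(j)}$ by $U^{(j)}\oplus(t_j/B)J$. A path from $o$ to $((0,x'),at/B)$ consists of a loop $\gamma$ in $\R^{2N}$ and a planar path to $x'$. If the latter has signed area $a'$, then $\gamma$ must reach $(0,(a-a')t/B)$ in $\G_A$. The squared distance is therefore
\begin{equation}\label{infconv}
\min_{a'\in\R}\Big\{F(a')+\frac DB\,|a-a'|\Big\},
\end{equation}
where $F(a')$ is the squared Heisenberg distance to $(x',a')$. For $x'\ne0$, the function $F$ is smooth and strictly convex. The unique Heisenberg minimizer is a circular arc, and if its signed turning angle is $2\theta\in(-2\pi,2\pi)$, then $F'=4\theta$ (see \cite{G77,Li}).

Let the planar path follow the unit circle counterclockwise, and take $\gamma=0$. By \eqref{infconv}, this geodesic is shortest up to a time $T<2\pi$ exactly when $2T\le D/B$. It is never shortest beyond $2\pi$. Its cut time is thus $\min\{2\pi,D/(2B)\}$. This is at most $2\pi L/B$ in case (a), and equals $2\pi$ in case (b).

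For the second assertion, let $g$ be the point with $x'=(1,0)$ and $a=1$. The corresponding arc is longer than a semicircle, so $2\pi<F'(1)<4\pi$. In case (b) we have $D/B>4\pi$. The only shortest geodesic to $g$ is then the arc with $\gamma=0$, and it remains shortest beyond $g$. In case (a) we have $D/B<2\pi$, so a shortest geodesic has $\gamma\ne0$. Replacing $\gamma$ by $-\gamma$ gives a second one. Shortest geodesics in step-two groups are analytic, so neither remains shortest beyond $g$ (see \cite{RS}). Hence $g\in\mathrm{Cut}_o^{\mathrm{CL}}$ exactly in case (a).
\end{proof}

\subsection{Signed measures and their views}\label{views}

The unknowns of our system will describe images, under linear maps of small rank, of a signed measure on the set of assignments. The equations will say that these images are compatible. We must arrange that compatible sparse images come from one sparse measure, even when there are small errors.

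Fix an integer $h\ge9/\varepsilon$ and put $\alpha=1-1/h$. The letter $C$ denotes constants that depend only on $h$. A further constant $\beta$ will be chosen at the end, and no $C$ depends on it. After adding dummy variables, we may assume that the formula has $n$ variables and at most $n$ clauses, with $n$ large in terms of $h$ and $\beta$.

Let $\ell$ be the power of two in $[\log_2n,2\log_2n)$, let $r=\ell^2$, and choose a prime $p\in[r^{5h},2r^{5h}]$. Put
\[
s_0=\lceil\beta\log n/\log p\rceil,\qquad s=hs_0,\qquad\Lambda=p^{s_0},\qquad K_0=\Lambda^{h-1}/p.
\]
Then $n^\beta\le\Lambda\le pn^\beta$, $s_0\ge2$, $5s\le\ell$ and $4h\le r$. We write $\F=\F_p$, and $\E$ denotes a uniform average.

A \emph{view} is a linear map $u$ from $\F^n$ to a finite-dimensional $\F$-vector space. Its \emph{states} are the elements of $\F^n/\ker u$, or equivalently of its image. Views with the same kernel are identified. We write $u\to w$, and say that $w$ is a \emph{function of} $u$, if $\ker u\subset\ker w$.

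A \emph{measure} $\mu$ on $u$ is a real function on its states. It is \emph{$K$-sparse} if its support has at most $K$ elements. If $u\to w$, its push-forward is denoted by $\mu|_w$. For $0<\lambda\le\infty$, put
\[
[\mu]_\lambda=\sum_a\min\{|\mu(a)|^\alpha,\lambda\},\qquad[\mu]=\sum_a|\mu(a)|^\alpha.
\]
These quantities satisfy the triangle inequality and do not increase under push-forward.

A \emph{diagram} is a finite set of arrows $u\to w$, and its views are their endpoints. A \emph{$(K,\delta)$-solution} assigns a $K$-sparse measure $\nu_u$ to each view, so that $[\nu_u|_w-\nu_w]\le\delta$ for every arrow.

Let $E$ be a finite-dimensional $\F$-vector space. Identify $E^r$ with the polynomials in $X$ of degree less than $r$ with coefficients in $E$. For $\sigma\in\F$, define
\[
H_\sigma:E^r\to E^s,\qquad H_\sigma f=f\bmod(X-\sigma)^s.
\]
This map is given by an $s\times r$ matrix over $\F$ that does not depend on $E$. The following lemma combines the expander of Kalev and Ta-Shma \cite{KT} with an argument from \cite{BGIKS}.

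\begin{lem}\label{hash}
Let $(w,f)$ be a view, where $f$ takes values in $E^r$. For every $K_0$-sparse measure $\mu$ on it and every $0<\lambda\le\infty$,
\[
\E_\sigma\big[\mu|_{(w,H_\sigma f)}\big]_\lambda\ge(1-2r^{-3})\,[\mu]_\lambda.
\]
\end{lem}

\begin{proof}
Give $E$ the structure of a field extending $\F$. Let $S\subset E^r$ have between $1$ and $K_0$ elements. For $Q\in E[Y_0,\dots,Y_{s-1}]$ of degree at most $p^\alpha$ in each variable, and $f\in S$, put $Q\{f\}=Q(f,f',\dots,f^{(s-1)})$. This polynomial has degree at most $srp^\alpha\le r^{-3}p$. The admissible $Q$ form a space of dimension greater than $p^{\alpha s}=pK_0$. So for some $Q\ne0$, every $Q\{f\}$ with $f\in S$ vanishes on $\F$, and hence is zero.

Take such a $Q$ of least total degree, and let $Y_j$ be its variable of highest index. Since $p^\alpha<p$, the derivative $Q_j=\partial Q/\partial Y_j$ is nonzero. By minimality, $Q_j\{f\}\neq0$ for some $f\in S$. Suppose that $Q_j\{f\}(\sigma)\ne0$, and that $H_\sigma g=H_\sigma f$ for some other $g\in S$. Then $g-f$ vanishes at $\sigma$ to an order $l$ with $j<s\le l<p$. By Taylor's formula, $Q\{g\}-Q\{f\}$ vanishes at $\sigma$ to order exactly $l-j$. This is impossible, because it is the zero polynomial.

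Thus $H_\sigma$ separates $f$ from the rest of $S$ for all but $r^{-3}p$ values of $\sigma$. Removing $f$ and using induction, we get
\[
\E_\sigma|H_\sigma S|\ge(1-r^{-3})|S|.
\]
Applying this for each value of $w$, we obtain the same bound for sets of at most $K_0$ states of $(w,f)$.

Order the support of $\mu$ by decreasing $|\mu|$. Let $m_1\ge m_2\ge\cdots$ be the corresponding terms of $[\mu]_\lambda$. For a given $\sigma$, call a state \emph{late} if it has the same image as an earlier one. The expected number of late states among the first $j$ is at most $r^{-3}j$. Summation by parts gives $\E\sum_{\rm late}m_i\le r^{-3}[\mu]_\lambda$. The triangle inequality in each fibre gives $[\mu|_{(w,H_\sigma f)}]_\lambda\ge[\mu]_\lambda-2\sum_{\rm late}m_i$, and the lemma follows.
\end{proof}

If $\mu$ is a measure on $u$ and $u\to z$, let $\partial_z\mu=[\mu]-[\mu|_z]\ge0$. Since $\alpha<1$, this loss is small only if $\mu$ is close to having one atom in each fibre.

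\begin{lem}\label{glue}
{\rm(i)} Let $\varsigma$ select, over each state of $z$, a state of $u$ at which $|\mu|$ is largest. Then $[\mu-\varsigma_*(\mu|_z)]\le C\,\partial_z\mu$.

\noindent{\rm(ii)} For measures $\mu,\mu'$ on a view $(z,w_1,w_2)$,
\[
[\mu-\mu']\le\sum_{i=1}^2\big[(\mu-\mu')|_{(z,w_i)}\big]+C(\partial_z\mu+\partial_z\mu').
\]
\end{lem}

\begin{proof}
(i) Let $a_1,a_2,\dots$ be the values of $\mu$ in one fibre, with $|a_1|$ largest. Put $\Sigma=\sum|a_j|$. Since $|a_j|\le\Sigma/2$ for $j\ge2$,
\[
\Big|\sum a_j\Big|^\alpha\le\Sigma^\alpha\le|a_1|^\alpha+2^{\alpha-1}\sum_{j\ge2}|a_j|^\alpha.
\]
The fibre therefore contributes at least $(1-2^{\alpha-1})\sum_{j\ge2}|a_j|^\alpha$ to $\partial_z\mu$. It contributes at most $2\sum_{j\ge2}|a_j|^\alpha$ to the left-hand side.

(ii) By (i) and the triangle inequality, it suffices to treat measures with at most one atom over each state of $z$. Two atoms over the same state either have the same location, or are separated by $w_1$ or by $w_2$. In both cases the inequality holds in that fibre without the last term.
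\end{proof}

\subsection{Two families of sketches}

We now replace a view $v$ of rank at most $n_1$ by \emph{sketches} $z_\sigma$, $\sigma\in\F^\kappa$, of rank at most $n_0$. There are two constructions, each depending on an integer $e\ge1$. The first lowers the rank quickly. The second keeps all auxiliary ranks close to $n_0$, which is what gives the sharp exponent. Their parameters are:
\[
\begin{array}{c|ccccc}
&\kappa&n_1&n_0&b&n_2\\\hline
\text{Type I}&1&r^2e&sre&sre&5sre\\
\text{Type II}&4h&4se&se&s_0e&(s+2s_0)e
\end{array}
\]
Fix a linear embedding of the states of $v$ in $\F^{n_1}$.

\emph{Type I.} Regard $v$ as an $r\times r$ matrix with entries in $\F^e$ and rows $v_1,\dots,v_r$. Put $z_\sigma=H_\sigma v$.

\emph{Type II.} Regard $v$ as a list $v_1,\dots,v_\kappa$ of polynomials of degree less than $s_0$ with coefficients in $\F^e$. Put $z_\sigma=\sum_iH_{\sigma_i}(X^sv_i)$.

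In both cases $n_1\le rb$ and $n_0+2b\le n_2$. If $\sigma$ and $\sigma'$ differ in one coordinate, then $z_\sigma-z_{\sigma'}$ has rank at most $b$. Moreover, every $K_0$-sparse measure $\mu$ on $v$ satisfies
\begin{equation}\label{lossless}
[\mu]_\lambda\le2\,\E_\sigma[\mu|_{z_\sigma}]_\lambda.
\end{equation}
For Type I this follows from Lemma \ref{hash}. For Type II, apply that lemma $\kappa$ times, along the views $\big(\sum_{i\le j}H_{\sigma_i}(X^sv_i),v_{j+1},\dots,v_\kappa\big)$.

The next lemma says that the sketches control every function of $v$ of small rank. It does not assume that a measure on $v$ exists.

\begin{lem}\label{dom}
Let $w$ be a function of $v$ of rank at most $n_0+2b$. There is a diagram $\mathcal E(v,w)$ with at most $p^C$ arrows, whose views are functions of $v$ of rank at most $n_2$ and include $w$ and all $z_\sigma$, such that every $(K_0,\delta)$-solution satisfies
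\[
[\nu_w]\le(1+Cr^{-2})\,\E_\sigma[\nu_{z_\sigma}]+Cr\delta.
\]
\end{lem}

\begin{proof}
We use two inequalities. An arrow $u'\leftarrow u$ gives
\begin{equation}\label{left}
[\nu_{u'}]\le[\nu_u]+\delta.
\end{equation}
By Lemma \ref{hash}, the $p$ arrows $(u,f)\to(u,H_\sigma f)$ together give
\begin{equation}\label{right}
[\nu_{(u,f)}]\le(1+4r^{-3})\big(\E_\sigma[\nu_{(u,H_\sigma f)}]+\delta\big).
\end{equation}

\emph{Type I.} Write $w=\sum_iL_iv_i$, where the linear maps $L_i$ take values in the image of $w$. Put $w_j=\sum_{i\le j}L_iv_i$. Include the arrows $w\leftarrow(w,H_\sigma v)$. For $1\le j\le r$ and $\sigma,\tau\in\F$, include also the chain
\begin{align*}
(w_j,H_\sigma v)&\leftarrow(w_{j-1},v_j,H_\sigma v)\to(w_{j-1},v_jH_\tau^T,H_\sigma vH_\tau^T)\\
&\leftarrow(w_{j-1},vH_\tau^T)\to(w_{j-1},H_\sigma vH_\tau^T)\leftarrow(w_{j-1},H_\sigma v).
\end{align*}
All these views have rank at most $5sre$. The first rightward arrow applies $H_\tau$ to the column index, and its source does not depend on $\tau$. The second applies $H_\sigma$ to the row index, and its source does not depend on $\sigma$. So \eqref{right} applies to both. Together with \eqref{left}, it gives
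\[
\E_\sigma[\nu_{(w_j,z_\sigma)}]\le(1+4r^{-3})^2\big(\E_\sigma[\nu_{(w_{j-1},z_\sigma)}]+5\delta\big).
\]
Since $w_r=w$ and $w_0=0$, iteration proves the claim.

\emph{Type II.} Regard $w$ as a polynomial of degree less than $s+2s_0$ with coefficients in $\F^e$, and include the arrows $w\to H_\tau w$. For each $\tau\in\F$, write $H_\tau w=\sum_iL_iv_i$. For $\sigma\in\F^\kappa$, put
\[
w_j=\sum_{i\le j}H_{\sigma_i}(X^sv_i)+\sum_{i>j}L_iv_i,\qquad f_j=w_{j-1}-L_jv_j+X^sv_j.
\]
The polynomial $f_j$ determines $v_j$ and $w_{j-1}$. It has rank at most $(s+s_0)e$, it does not depend on $\sigma_j$, and $H_{\sigma_j}f_j=w_j$. Include the arrows $w_{j-1}\leftarrow f_j\to w_j$. Since $w_0=H_\tau w$ and $w_\kappa=z_\sigma$, the claim follows from $\kappa$ applications of \eqref{left} and $\kappa+1$ applications of \eqref{right}.
\end{proof}

\subsection{Recovering a measure from its sketches}

\begin{lem}\label{decode}
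For either type, there is a diagram $\mathcal G(v)$ with at most $p^C$ arrows, whose views are functions of $v$ of rank at most $n_2$ and include all $z_\sigma$, with the following property. If $\nu$ is a $(K,\delta)$-solution with $5K\le K_0$ and $\delta>0$, then some $2K$-sparse measure $\mu$ on $v$ satisfies
\[
\mathcal R(\mu):=\E_\sigma[\nu_{z_\sigma}-\mu|_{z_\sigma}]\le Cr^2\delta.
\]
\end{lem}

\begin{proof}
\emph{The diagram.} For each $\sigma\in\F^\kappa$, choose functions $y_1,\dots,y_r$ of $v$, of rank at most $b$, such that $(z_\sigma,y_1,\dots,y_r)$ identifies the states of $v$ with the product of the state spaces. Some $y_i$ may be zero. For $\tau\in\F^\kappa$, put
\[
Z_j=z_{(\tau_1,\dots,\tau_j,\sigma_{j+1},\dots,\sigma_\kappa)}\quad(0\le j\le\kappa),\qquad\Delta_l=Z_l-Z_{l-1}\quad(1\le l\le\kappa).
\]
Each $\Delta_l$ has rank at most $b$. Decompose it as $L_0z_\sigma+\sum_kL_ky_k$, and let $\Delta_{l,i}=\sum_{1\le k\le i}L_ky_k$. These partial sums take values in the image of $\Delta_l$, so they also have rank at most $b$.

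For each pair $(\sigma,\tau)$, take all views $u=(Z_j,w_1,w_2)$ with $w_1,w_2$ among $0$ and the views $y_i$, $\Delta_l$, $\Delta_{l,i}$. Put in $\mathcal G(v)$ all arrows between these views, together with all the diagrams $\mathcal E(v,u)$.

\emph{A first approximation.} Let $\nu$ be any $(K',\delta)$-solution with $K'\le K_0$, and put $M=\E_\sigma[\nu_{z_\sigma}]$. We claim that some $K'$-sparse $\mu$ satisfies
\begin{equation}\label{first}
\mathcal R(\mu)\le Cr^{-1}M+Cr^2\delta.
\end{equation}
By Lemma \ref{dom}, every view $u=(Z_j,w_1,w_2)$ has
\[
[\nu_u]\le M^+:=(1+Cr^{-2})M+Cr\delta.
\]
Define $\theta=\theta(\sigma,\tau)=\delta+\sum_{j=0}^\kappa(M^+-[\nu_{Z_j}])$. All its terms are nonnegative. For uniform $(\sigma,\tau)$, the index of each $Z_j$ is uniform, so
\begin{equation}\label{theta}
\E\,\theta\le Cr^{-2}M+Cr\delta.
\end{equation}
The arrow $u\to Z_j$ also gives $\partial_{Z_j}\nu_u\le\theta$.

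For a state $a$ of $z_\sigma$, let $\hat y_i(a)$ maximize $|\nu_{(z_\sigma,y_i)}(a,\cdot)|$. Let $\mu^\sigma$ be the push-forward of $\nu_{z_\sigma}$ under $a\mapsto(a,\hat y_1(a),\dots,\hat y_r(a))$. This is a $K'$-sparse measure on $v$. It does not depend on $\tau$, and $[\mu^\sigma]\le M^+$. Write $\err(u)=[\nu_u-\mu^\sigma|_u]$. Then $\err(Z_0)=0$, and Lemma \ref{glue}(i) gives $\err(Z_0,y_i)\le C\theta$. Along an arrow, $\err$ increases by at most $\delta$.

For $u=(Z_j,w_1,w_2)$, we have $\partial_{Z_j}(\mu^\sigma|_u)\le\theta+\err(Z_j)$. Lemma \ref{glue}(ii) therefore gives
\begin{equation}\label{triple}
\err(Z_j,w_1,w_2)\le\err(Z_j,w_1)+\err(Z_j,w_2)+C\,\err(Z_j)+C\theta.
\end{equation}
The view $(Z_0,\Delta_{l,i})$ is a function of $(Z_0,\Delta_{l,i-1},y_i)$. Since $\err(Z_0)=0$, we obtain
\[
\err(Z_0,\Delta_{l,i})\le\err(Z_0,\Delta_{l,i-1})+C\theta.
\]
The views $(Z_0,\Delta_{l,r})$ and $(Z_0,\Delta_l)$ coincide. Hence $\err(Z_0,\Delta_l)\le Cr\theta$.

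Let $E_j$ be the largest of $\err(Z_j)$ and the numbers $\err(Z_j,\Delta_l)$. Both $Z_{j+1}$ and $(Z_{j+1},\Delta_l)$ are functions of $(Z_j,\Delta_{j+1},\Delta_l)$. So \eqref{triple} gives $E_{j+1}\le C(E_j+\theta)$. As $\kappa\le4h$ and $Z_\kappa=z_\tau$, we conclude that $\err(z_\tau)\le Cr\theta$. Averaging over $(\sigma,\tau)$ and using \eqref{theta}, we find a $\sigma$ for which $\mu^\sigma$ satisfies \eqref{first}.

\emph{Iteration.} Now let $\nu$ be as in the statement, and let $\mu$ be any $2K$-sparse measure on $v$. The family $\nu_u-\mu|_u$ is a $(3K,\delta)$-solution. Apply \eqref{first} to it and add the resulting measure to $\mu$. This gives a $5K$-sparse measure $\tilde\mu$ with
\[
\mathcal R(\tilde\mu)\le Cr^{-1}\mathcal R(\mu)+Cr^2\delta.
\]
Let $\mu'$ retain the $2K$ entries of $\tilde\mu$ of largest modulus. If $\mu'\ne\tilde\mu$, let $\lambda$ be the $\alpha$-th power of the smallest retained modulus. Each $\nu_{z_\sigma}$ is $K$-sparse, so \eqref{lossless} gives
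\[
2K\lambda+[\tilde\mu-\mu']=[\tilde\mu]_\lambda\le2\,\E_\sigma[\tilde\mu|_{z_\sigma}]_\lambda\le2K\lambda+2\mathcal R(\tilde\mu).
\]
In all cases $[\tilde\mu-\mu']\le2\mathcal R(\tilde\mu)$. Since $r$ is large,
\[
\mathcal R(\mu')\le3\mathcal R(\tilde\mu)\le\tfrac12\mathcal R(\mu)+Cr^2\delta.
\]
Starting from $\mu=0$, finitely many repetitions give the required measure.
\end{proof}

Call a view \emph{small} if its rank is at most $s+2s_0$. For both types, this number is at most $n_0+2b$.

\begin{prop}\label{step}
Fix a type and a value of $e$. Let $\mathcal D$ be a diagram whose views have rank at most $n_1$. In time polynomial in $|\mathcal D|$, $n$ and $n_1$, one can construct a diagram $\mathcal D'$ such that:

\noindent{\rm(i)} $|\mathcal D'|\le p^C|\mathcal D|$, and the views of $\mathcal D'$ have rank at most $n_2$ and include the small views of $\mathcal D$;

\noindent{\rm(ii)} if $5K\le K_0$ and $\delta>0$, then every $(K,\delta)$-solution of $\mathcal D'$ yields a $(2K,p\delta)$-solution of $\mathcal D$ that has the same measures on the small views of $\mathcal D$.
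\end{prop}

\begin{proof}
Fix sketches $z^v_\sigma$ for each view $v$ of $\mathcal D$. Let $\mathcal D'$ be the union of the following diagrams:
\begin{itemize}
\item $\mathcal G(v)$, for every view $v$;
\item $\mathcal E(v,z^{v'}_\sigma)$, for every arrow $v\to v'$ and every $\sigma$;
\item $\mathcal E(v,v)$, for every small view $v$.
\end{itemize}
They are constructed by linear algebra over $\F$, and (i) holds.

Given a solution $\nu$ of $\mathcal D'$, let $\mu_v$ be provided by Lemma \ref{decode}. For each diagram $\mathcal E(v,w)$ in the list, apply Lemma \ref{dom} to the $(3K,\delta)$-solution $\nu_u-\mu_v|_u$. This gives $[\nu_w-\mu_v|_w]\le Cr^2\delta$. For an arrow $v\to v'$, it follows that
\[
\E_\sigma\big[(\mu_v|_{v'}-\mu_{v'})|_{z_\sigma^{v'}}\big]\le Cr^2\delta.
\]
The measure $\mu_v|_{v'}-\mu_{v'}$ is $4K$-sparse, so \eqref{lossless} gives $[\mu_v|_{v'}-\mu_{v'}]\le Cr^2\delta$. For small $v$ we also have $[\nu_v-\mu_v]\le Cr^2\delta$, and we replace $\mu_v$ by $\nu_v$. The resulting errors are at most $Cr^2\delta\le p\delta$.
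\end{proof}

\subsection{Proof of Proposition \ref{main}}\label{end}

\emph{The first diagram.} Let $T$ be the least integer with $\ell^T\ge n$. For $\omega\in\F^{T+1}$, define a view $g_\omega$ as follows. Pad $x\in\F^n$ with zeros to length $r\ell^T$, regard it as an element of $(\F^{\ell^T})^r$, and apply $H_{\omega_0}$. The result has length $s\ell^T\le r\ell^{T-1}$. Repeat with $\omega_1,\dots,\omega_T$, ending with a vector of length $s$. Since $T+1\le r$, Lemma \ref{hash} shows that every $K_0$-sparse measure on $\F^n$ satisfies
\begin{equation}\label{top}
[\mu]\le2\,\E_\omega[\mu|_{g_\omega}].
\end{equation}

For a clause $Q$, let $x_Q$ be the projection onto its variables. Call a value of $x_Q$ \emph{bad} unless it is a $0/1$ assignment that satisfies $Q$. The views $(g_\omega,x_Q)$ will be called \emph{leaves}. They are small, because $s+3\le s+2s_0$. Let $\mathcal D_0$ consist of the arrows from the identity of $\F^n$ to all leaves.

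\emph{Lowering the rank.} Apply Proposition \ref{step} with Type I and $e=\ell^T,\dots,\ell$ in turn. Since $5sre\le r^2e/\ell$, the steps fit together, and they leave views of rank at most $r^2$. Then apply it with Type II and $e=r^2,r^2/2,\dots,1$. These steps fit together because $(s+2s_0)e\le4s(e/2)$. The final diagram $\mathcal D_*$ has only small views, and it contains all leaves.

The number of steps is $T'=T+2\log_2r+1$. We have $p\le2\ell^{10h}$, $\ell^T<\ell n$ and $\ell<2\log_2n$. Hence $p^{T'}\le n^C$, and $\mathcal D_*$ has $S\le n^C$ views. These bounds do not involve $\beta$. Since $\Lambda\ge n^\beta$, we can now fix $\beta$ so that
\begin{equation}\label{beta}
S^2\le\Lambda,\qquad 4S\le\Lambda,\qquad5p\,2^{T'}\le\Lambda,\qquad 8(2n+2)\,p^{T'}<\Lambda.
\end{equation}

\emph{The linear system.} The unknowns are the numbers $\nu_u(a)$, where $u$ is a view of $\mathcal D_*$ and $a$ is a state of $u$. The equations are:
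\begin{itemize}
\item $\nu_u|_w=\nu_w$, for each arrow of $\mathcal D_*$;
\item $\nu_u(a)=0$, when $u=(g_\omega,x_Q)$ and the $x_Q$-part of $a$ is bad;
\item $\sum_a\nu_u(a)=1$, for each leaf $u$.
\end{itemize}
All coefficients lie in $\{0,\pm1\}$. A small view has at most $\Lambda^{h+2}$ states. So the system is built in polynomial time, and $2N+2\le\Lambda^{h+3}$. Put $L=\Lambda$ and $B=\Lambda^{h-4}$. Since $h\ge9/\varepsilon$ and $\Lambda\ge8$,
\[
B/L=\Lambda^{h-5}\ge8\Lambda^{(h+3)(1-\varepsilon)}\ge8(2N+2)^{1-\varepsilon}.
\]

\emph{Proof of} (a). Take the push-forwards of the unit mass at a satisfying assignment. They form a solution with $S$ entries equal to $1$ and all others zero. It has $W\le S^2\le L$.

\emph{Proof of} (b). Suppose that a solution $\xi=(\nu_u)$ has $W(\xi)\le B$. Then $\xi_k^*\le2B/k^2$. Put $K=\Lambda^{h-2}$, and let $\nu'_u$ retain the $K$ entries of $\nu_u$ of largest modulus. We have
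\[
[\nu_u-\nu_u']\le\sum_{k>K}\Big(\frac{2B}{k^2}\Big)^\alpha\le4B^\alpha K^{1-2\alpha}=\frac4\Lambda.
\]
Thus $\nu'$ is a $(K,8/\Lambda)$-solution of $\mathcal D_*$. By \eqref{beta}, $5\cdot2^{T'}K\le K_0$. We may therefore apply Proposition \ref{step}(ii) to all $T'$ steps, in reverse order. We obtain a $K_0$-sparse measure $\mu$ on $\F^n$ such that, for every leaf $u$,
\[
[\mu|_u-\nu'_u]\le\delta_0:=8p^{T'}/\Lambda.
\]

Let $\mu_Q$ be the restriction of $\mu$ to the points at which $x_Q$ is bad. On the leaf $(g_\omega,x_Q)$, the measure $\nu'$ vanishes at the bad states. Hence $[\mu_Q|_{g_\omega}]\le\delta_0$ for all $\omega$, and \eqref{top} gives $[\mu_Q]\le2\delta_0$. If the formula is unsatisfiable, every point of $\F^n$ is bad for some clause. In that case $[\mu]\le2n\delta_0$.

On the other hand, $\nu_u$ has total mass $1$ on a leaf $u$, so $[\nu_u]\ge1$. Therefore
\[
1\le[\nu_u]\le[\mu]+\delta_0+4/\Lambda\le(2n+2)\delta_0.
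\]
This contradicts \eqref{beta}, and the proof is complete. \qed

\section{The Riemannian distance on step-two groups}

Let $d_R$ be the distance from $o$ for the left-invariant Riemannian metric that makes the coordinate vectors at $o$ orthonormal. A constant vertical control is the cheapest way to produce a given central displacement. Hence
\begin{equation}\label{riem}
d_R(x,t)^2=\min_{t'\in\R^m}\big\{d(x,t')^2+|t-t'|^2\big\}.
\end{equation}

\begin{theo}
The function $d_R^2$ can be approximated within a factor $O(\rho)$ in polynomial time. For every $\varepsilon\in(0,1)$, it is NP-hard to approximate it within a factor $q^{1-\varepsilon}$.
\end{theo}

\begin{proof}
By \eqref{sandwich}, \eqref{riem} and convex duality, $\Psi_R/3\le d_R^2\le2\rho\,\Psi_R$, where
\[
\Psi_R(x,t)=|x|^2+\max_{\|U(\tau)\|\le4\pi}\big(t\cdot\tau-|\tau|^2/4\big).
\]
The ellipsoid method applies to this concave maximization as before.

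For the lower bound, take $\G_A$, $t$ and $D$ from Section \ref{geom}. The system has an equation with right-hand side $\pm1$ and coefficients in $\{0,\pm1\}$, so $D\ge1$. The Gram matrix of the $U^{(j)}$ is positive definite with integer entries. Its least eigenvalue is therefore at least its trace to the power $1-m$. Together with \eqref{sandwich}, this gives an explicit integer $\Gamma$, of polynomial bit length, with $d(0,w)^2\le\Gamma|w|$ for all $w\in\R^m$.

Put $R=16\Gamma^2$. Clearly $d_R(0,Rt)^2\le RD$. So a minimizer $t'$ in \eqref{riem} for the point $(0,Rt)$ has $|Rt-t'|\le\sqrt{RD}$. It follows that $d(0,Rt-t')^2\le\Gamma\sqrt{RD}\le RD/4$. The triangle inequality now gives $d(0,t')\ge\frac12\sqrt{RD}$, and thus
\[
RD/4\le d_R(0,Rt)^2\le RD.
\]
Since $B\ge8q^{1-\varepsilon}L$, an approximation within $q^{1-\varepsilon}$ again decides satisfiability.
\end{proof}

\section{Related work}\label{related}

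\subsection{Earlier hardness results}

We know of no earlier complexity lower bound for Carnot--Carath\'eodory distances on step-two groups. For word metrics on some finitely generated metabelian groups, NP-hardness is proved in \cite{KM}.

Among problems on linear systems, the closest to Proposition \ref{main} is the minimization of $\sum|\xi_i|^\gamma$ for $0<\gamma<1$, whose exact solution is NP-hard by \cite{GJY}. For sparse solutions, Amaldi and Kann \cite{AK} and Foster, Karloff and Thaler \cite{FKT} exclude factors $2^{\log^{1-\varepsilon}N}$, assuming that NP has no quasi-polynomial algorithms. Related bounds for rank minimization over finite fields are given in \cite{GRT}. A gap for exact sparsity or exact rank would not suffice here, however large it was. The reason is that $W$, like the distance, is continuous and hardly changes when many tiny entries are added. The error bounds in Lemma \ref{decode} and Proposition \ref{step} deal with this.

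\subsection{Origin of the tools}

The polynomial argument in Lemma \ref{hash} is due to Kalev and Ta-Shma \cite{KT}, who build on \cite{GUV}. The passage from expansion to a norm estimate follows Berinde, Gilbert, Indyk, Karloff and Strauss \cite{BGIKS}. Correcting a residual and pruning, as in Lemma \ref{decode}, is a standard device in sparse recovery \cite{NT}.

Compatible signed combinations of local assignments are the super-assignments of Dinur, Kindler, Raz and Safra \cite{DKRS}, who use integer weights to study the closest vector problem. The repeated lowering of rank follows the pattern of proof composition \cite{AS}, and the Type I sketches are modelled on tests for product codes \cite{BS}. What gives the sharp exponent here is that the number of views, $n^C$, is independent of the polynomial sparsity that the construction can handle.

\begin{thebibliography}{99}
\small

\bibitem{AK} E. Amaldi and V. Kann. On the approximability of minimizing nonzero variables or unsatisfied relations in linear systems. \emph{Theoret. Comput. Sci.} 209 (1998).

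\bibitem{AS} S. Arora and S. Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J. ACM} 45 (1998).

\bibitem{BBG} D. Barilari, U. Boscain and J.-P. Gauthier. On 2-step, corank 2 nilpotent sub-Riemannian metrics. \emph{SIAM J. Control Optim.} 50 (2012).

\bibitem{Ba} A. Barvinok. Problems of distance geometry and convex properties of quadratic maps. \emph{Discrete Comput. Geom.} 13 (1995).

\bibitem{BS} E. Ben-Sasson and M. Sudan. Robust locally testable codes and products of codes. \emph{Random Structures Algorithms} 28 (2006).

\bibitem{BGIKS} R. Berinde, A. Gilbert, P. Indyk, H. Karloff and M. Strauss. Combining geometry and combinatorics: a unified approach to sparse signal recovery. \emph{Proc. Allerton Conference}, 2008.

\bibitem{B82} R. W. Brockett. Control theory and singular Riemannian geometry. In \emph{New Directions in Applied Mathematics}, Springer, 1982.

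\bibitem{DKRS} I. Dinur, G. Kindler, R. Raz and S. Safra. Approximating CVP to within almost-polynomial factors is NP-hard. \emph{Combinatorica} 23 (2003).

\bibitem{FKT} D. Foster, H. Karloff and J. Thaler. Variable selection is hard. \emph{Proc. COLT}, 2015.

\bibitem{G77} B. Gaveau. Principe de moindre action, propagation de la chaleur et estim\'ees sous elliptiques sur certains groupes nilpotents. \emph{Acta Math.} 139 (1977).

\bibitem{GJY} D. Ge, X. Jiang and Y. Ye. A note on the complexity of $L_p$ minimization. \emph{Math. Program.} 129 (2011).

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz and A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{GRT} V. Guruswami, X. Ren and S. Tang. Strong inapproximability for a promise rank problem. arXiv:2605.11545.

\bibitem{GUV} V. Guruswami, C. Umans and S. Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM} 56 (2009).

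\bibitem{KT} I. Kalev and A. Ta-Shma. Unbalanced expanders from multiplicity codes. \emph{Proc. APPROX/RANDOM}, 2022.

\bibitem{KM} O. Kharlampovich and A. Mohajeri Moghaddam. Approximation of geodesics in metabelian groups. arXiv:1106.4035.

\bibitem{Li} H.-Q. Li. The Carnot--Carath\'eodory distance on 2-step groups. arXiv:2112.07822.

\bibitem{LZ21} H.-Q. Li and Y. Zhang. Sub-Riemannian geometry on some step-two Carnot groups. arXiv:2102.09860.

\bibitem{LZ} H.-Q. Li and Y. Zhang. A complete answer to the Gaveau--Brockett problem. arXiv preprint, December 2021.

\bibitem{MM} A. Montanari and D. Morbidelli. On the subRiemannian cut locus in a model of free two-step Carnot group. \emph{Calc. Var. Partial Differential Equations} 56 (2017).

\bibitem{My} O. Myasnichenko. Nilpotent $(3,6)$ sub-Riemannian problem. \emph{J. Dynam. Control Systems} 8 (2002).

\bibitem{NT} D. Needell and J. Tropp. CoSaMP: iterative signal recovery from incomplete and inaccurate samples. \emph{Appl. Comput. Harmon. Anal.} 26 (2009).

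\bibitem{Pa} G. Pataki. On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues. \emph{Math. Oper. Res.} 23 (1998).

\bibitem{RS} L. Rizzi and U. Serres. On the cut locus of free, step two Carnot groups. \emph{Proc. Amer. Math. Soc.} 145 (2017).

\end{thebibliography}
\end{document}
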